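# How to split the electron permanently in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the wave function of a one-dimensional acoustic polaron can break into localized fragments that never reunite. For the Davydov equations at any coupling, every odd state of negative energy does so, whether or not it is close to a soliton. We bound the probability carried by the fragments and their rate of separation. At weak coupling, fast fission is shown to be permanent without any symmetry.

---

A quantum particle that deforms its surroundings can be trapped by the deformation. In this Letter we prove that one particle can sustain two such traps forever while the distance between them grows without bound.

Maris [1] proposed that an electron bubble in helium, excited to its $1p$ state, divides in two. Elser [2] objected to the adiabatic approximation behind the proposal. Jackiw, Rebbi and Schrieffer [3] stressed that the products would be entangled and would carry no fractional charge.

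Kolomeisky, Newman and Straley [4] took the question to the Davydov model, which coincides with the one-dimensional Zakharov system [5]. They argued that a node of the wave function and the exchange of sound push the fragments apart. They saw the breakup in simulations on a finite ring, and inferred an infinite lifetime.

In the integrable limit of an instantaneous medium, the breakup of odd pulses is classical [6]. With inertia, less is known. A single soliton is stable [7]. Rialland [8] constructed special solutions, free of radiation, that approach a sum of receding solitons, but their earlier history is unknown. Martínez [9], adapting a method of Kowalczyk, Martel and Muñoz [10], proved that *small* odd solutions leave every bounded interval. That result does not say whether anything localized survives.

Which initial states, then, really split for all time? We show that odd symmetry and negative energy suffice at every coupling. This covers the symmetric initial profile of Ref. [4]. We then give conditions for ballistic separation, and a criterion that needs no symmetry.

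In the dimensionless variables of Ref. [4] the equations are

$$i\Phi_\tau=-\Phi_{yy}+w\Phi,\qquad w_\tau=v_y,\qquad s\,v_\tau=(w+4\rho)_y. \tag{1}$$

Here $\rho=|\Phi|^2$ has unit integral, $w$ and $v$ are the strain and velocity of the medium, and $s>0$ is the coupling. The sound speed is $s^{-1/2}$. A *state* is a triple with $\Phi,\Phi_y,w,v\in L^2$. Every state has a unique global evolution, which preserves smoothness and depends continuously on the state over bounded times [11]. We may therefore calculate with smooth solutions and pass to the limit in the resulting inequalities.

Put $q=w+4\rho$, $j=2\,\mathrm{Im}\,\Phi^*\Phi_y=\rho V$ and $p=j/2-swv/4$. Then

$$\rho_\tau+j_y=0,\qquad p_\tau+T_y=0,\qquad T=2|\Phi_y|^2-\tfrac12\rho_{yy}-2\rho^2+\tfrac18(q^2+sv^2). \tag{2}$$

The energy $E=\int[\,|\Phi_y|^2-2\rho^2+(q^2+sv^2)/8\,]\,dy$ is conserved. Since $\rho\le\|\,|\Phi|_y\|\le\|\Phi_y\|$, it bounds the $L^2$ norms of $\Phi_y$, $w$ and $v$. The Davydov soliton has $E=-1/3$. The half soliton $Q(y)=\mathrm{sech}(y/2)/\sqrt8$ has $E=-1/24$.

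We also need the energy measured in two frames receding from a cut at $y=x$. For $0\le c<s^{-1/2}$ let $\gamma=1-sc^2$ and $\sigma=\mathrm{sgn}(y-x)$, and define

$$F(x)=E-c\!\int\!\sigma p\,dy+\frac{c^2}4=\int\Big[\Big|\Phi_y-\frac{ic\sigma}2\Phi\Big|^2-\frac{2\rho^2}\gamma+\frac\gamma8\Big(w+\frac{4\rho}\gamma\Big)^2+\frac s8(v+c\sigma w)^2\Big]dy. \tag{3}$$

Functionals of this type are standard near sums of solitons [8,12]. We call $B=-\gamma^2F(0)$ the *binding*. For $c=0$ it equals $-E$. From (3),

$$F(x)\ge W+\frac14\int\rho(V-c\sigma)^2dy,\qquad W=\int\Big(|\Phi|_y^2-\frac{2\rho^2}\gamma\Big)dy. \tag{4}$$

A *fragment of level* $\theta>0$ is a maximal interval on which $\gamma\rho>\theta$. Its *weight* is the probability it contains. Its length is less than $1/\theta$. The weights $m_k$ of the fragments obey

$$\sum_k m_k^3\ge-3\gamma^2W-6\theta. \tag{5}$$

This is a localized form of the sharp inequality of Sz.-Nagy, and follows by completing a square in the manner of Bogomolny [13]. On a fragment starting at $y_k$, let $f=m_k-2\int_{y_k}^y\rho$. Integration by parts over the fragment gives

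$$0\le\int(\gamma|\Phi|_y-f|\Phi|)^2=\int\big[\gamma^2|\Phi|_y^2-2\rho(\gamma\rho-\theta)\big]+\frac{m_k^3}3.$$

Summing over $k$ and using $\gamma\rho\le\theta$ elsewhere gives (5). In particular $\gamma^2W\ge-1/3$.

To follow the motion, let $m_0$ be the initial probability on $y<0$, and set $M(y,\tau)=\int_{-\infty}^y\rho-m_0$. Let $Y(\mu,\tau)$ be the first point where $M=\mu$, and let $U=[Y(\mu,\tau)-Y(\mu,0)]/\tau$ be its mean velocity. For bounded $a(\mu)$, Fubini's theorem and $M_\tau=-j$ give

$$\int aU\,d\mu=\frac1\tau\int dy\int_{M(y,\tau)}^{M(y,0)}a\,d\mu=\frac1\tau\int_0^\tau d\tau'\!\int a(M)\,j\,dy. \tag{6}$$

By the Schwarz inequality and duality,

$$\int(U-c\,\mathrm{sgn}\,\mu)^2d\mu\le\sup_{0\le\tau'\le\tau}\int\rho\,(V-c\,\mathrm{sgn}\,M)^2dy. \tag{7}$$

The same holds with the integrals restricted to $\mu>0$ and $M>0$.

We begin with *odd* states, in which $\Phi$ and $v$ are odd and $w$ is even. The evolution preserves this symmetry. For such states all integrals below run over $y>0$, where $0\le M\le1/2$.

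Put $\epsilon=1/12-B$ and $\chi=\gamma\Phi_y-(1/2-2M+i\gamma c/2)\Phi$. The same integration by parts turns (3) into

$$\frac\epsilon2=\int\Big[|\chi|^2+\frac{\gamma^3}8\Big(w+\frac{4\rho}\gamma\Big)^2+\frac{s\gamma^2}8(v+cw)^2\Big]dy. \tag{8}$$

Let $\rho_*(M)=M(1-2M)$, the density of a half soliton as a function of accumulated probability. The difference $\delta=\gamma\rho-\rho_*(M)$ vanishes at $0$ and $\infty$, and $2\Phi^*\chi=\delta_y+i\gamma\rho(V-c)$. Hence

$$\delta^2\le4M\int_0^y|\chi|^2,\qquad \delta^2\le4(\tfrac12-M)\int_y^\infty|\chi|^2.$$

Combining these facts with (8), we get

$$\delta^2\le2\epsilon\rho_*(M),\qquad\gamma^2\int\rho(V-c)^2dy\le2\epsilon. \tag{9}$$

For $c=0$ we write $\eta=E+1/12$ in place of $\epsilon$. Then (9) gives $\rho\le A^2\equiv1/8+\sqrt\eta/2$ at all times.

The first result is that the node expels the wave function, however large the state.

**Theorem 1.** *For every odd state and every $\lambda>4A$,*

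$$\int_{-\infty}^\infty d\tau\Big[\sup_{y>0}\frac{e^{-\lambda y}\rho}y+\int e^{-\lambda y}\big(\rho+|\Phi_y|^2+w^2+v^2\big)dy\Big]\le C(E,s,\lambda). \tag{10}$$

*Moreover, $\rho\to0$ uniformly on bounded intervals as $\tau\to\infty$, and the half-line momentum $P=\int p\,dy$ is nondecreasing.*

*Proof.* Let $I=\int(1-e^{-\lambda y})p\,dy$ and $g=e^{-\lambda y/2}\Phi$. Both $\rho$ and $\rho_y$ vanish at the origin, and

$$\int e^{-\lambda y}|\Phi_y|^2=\|g_y\|^2+\tfrac14\lambda^2\|g\|^2. \tag{11}$$

Equation (2) therefore gives

$$\dot I=\lambda\int\Big[2|g_y|^2-2\rho|g|^2+\tfrac18e^{-\lambda y}(q^2+sv^2)\Big]dy.$$

We integrate the negative term by parts as in Refs. [9,10]. There it is absorbed because the solution is small. Here we use the steepness of the weight instead:

$$\int\rho|g|^2=-\frac1\lambda\int e^{\lambda y}(|g|^4)_y\le\frac{4A}\lambda\Big(\int\rho|g|^2\Big)^{1/2}\|g_y\|.$$

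Consequently

$$\dot I\ge2\lambda\Big(1-\frac{16A^2}{\lambda^2}\Big)\|g_y\|^2+\frac\lambda8\int e^{-\lambda y}(q^2+sv^2)\,dy. \tag{12}$$

The energy bounds $|I|$, so the right side is integrable in time. Since $g(0)=0$,

$$\rho(y)\le ye^{\lambda y}\|g_y\|^2. \tag{13}$$

This controls the first term of (10). With a slightly smaller $\lambda$, it also controls $\int e^{-\lambda y}\rho$. The other terms follow from (11), (12) and $w=q-4\rho$.

The function $\int e^{-\lambda y}\rho\,dy$ is integrable in time and has a bounded derivative, so it tends to zero. The bound on $\|\Phi_y\|$ makes the decay of $\rho$ locally uniform. Finally, $I$ is nondecreasing and tends to $P$ as $\lambda\to\infty$. ∎

For smooth solutions $\dot P=|\Phi_y(0)|^2+w(0)^2/8$. These two terms are the nodal repulsion and the sound pressure anticipated in Ref. [4].

Expulsion alone would allow the wave function to spread out and disappear. Positive binding prevents this, which is our main result.

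**Theorem 2.** *Let $s>0$. Let an odd initial state have $B>0$ for some $0\le c<s^{-1/2}$, as it does whenever $E<0$. Fix a level $0<\theta<B/2$.*

*(a) At every $\tau\ge0$ there is a mirror pair of fragments, each of weight at least $\sqrt{3(B-2\theta)}$.*

*(b) The distance from the origin to the nearest fragment tends to infinity. For $\lambda>4A$, the total time during which it is less than $R$ is at most $C(E,s,\lambda)Re^{\lambda R}/\theta$.*

*(c) If $B-2\theta>1/48$, each fragment of the heaviest pair has weight at least $1/4+\sqrt{B-2\theta-1/48}$. The right one always contains the continuous trajectory $X(\tau)=Y(1/4,\tau)$, and*

$$\limsup_{\tau\to\infty}\Big|\frac{X(\tau)}\tau-c\Big|\le\frac{2\sqrt\epsilon}{\gamma(1-16\epsilon)^{1/4}}. \tag{14}$$

*Here $B$ and $\epsilon$ denote initial values.*

*Proof.* The binding equals $-\gamma^2(E-2cP+c^2/4)$, so it never decreases. Fragments come in mirror pairs. By (4) and (5), those on the right satisfy

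$$\sum m_k^3\ge\tfrac32(B-2\theta),\qquad\sum m_k\le\tfrac12.$$

If $m$ is the largest weight, then $\sum m_k^3\le m^2/2$, which proves (a). Part (b) follows from Theorem 1, because a fragment within distance $R$ makes the first term of (10) at least $\theta e^{-\lambda R}/R$.

In case (c), part (a) gives $m>1/4$. The improved weight then follows from

$$\sum m_k^3\le m^3+(\tfrac12-m)^3=\tfrac1{32}+\tfrac32(m-\tfrac14)^2.$$

A fragment of weight above $1/4$ must contain $X$. Since $M$ is continuous in $(y,\tau)$ and strictly increasing near $X$, the trajectory is continuous.

Call the interval $|\mu-1/4|<\sqrt{1/16-\epsilon}$ the *core*. It is the set where $\rho_*(\mu)>2\epsilon$. On each compact part of the core, (9) bounds the density below, uniformly in time. There $Y(\mu,\tau)-X(\tau)$ stays bounded, and so $U-X/\tau\to0$. Equations (7) and (9) now give

$$2\sqrt{1/16-\epsilon}\;\limsup(X/\tau-c)^2\le2\epsilon/\gamma^2,$$

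which is (14). ∎

For $E<0$ we have $4A<2.08$. Part (b) then shows that the distance exceeds $(\ln\tau)/2.1$ outside a set of times of density zero, whatever the coupling.

Consider two examples with the medium at rest and in local equilibrium, $v=0$ and $w=-4\rho$. The first is the symmetric profile of Ref. [4], $\Phi\propto\varphi=G\tanh y$, where $G=e^{-y^2/2d^2}$ and $d=30$. Integrating over the whole line and using $1-y^2/d^2\le G^2\le1$, we find

$$\int\varphi^2\le d\sqrt\pi-2+\frac{\pi^2}{6d^2}<51.18,\qquad\int\varphi^4\ge d\sqrt{\frac\pi2}-\frac83>34.93,$$

$$\int\varphi_y^2=\int\big(G^2\mathrm{sech}^4y-GG_{yy}\tanh^2y\big)\le\frac43+\frac{\sqrt\pi}{2d}+\frac{\pi^2}{6d^4}<1.363.$$

Thus $\int\varphi_y^2\int\varphi^2<69.76<2\int\varphi^4$, which means $E<0$. On the infinite line this state splits permanently for every $s$. Its energy is close to zero, so the guaranteed weight is only about one percent per fragment.

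The second example is the $1p$ state $\Phi\propto ye^{-y^2/2d^2}$, with

$$E=\frac3{2d^2}-\frac3{2\sqrt{2\pi}\,d}.$$

It splits whenever $d>\sqrt{2\pi}$. For $d=5$ we have $B>0.0596$. At level $\theta=10^{-3}$, each of the two fragments then carries more than $0.44$ forever, out of a possible $0.5$.

This state can also be given an outward push. Take $d=5\gamma$, multiply $\Phi$ by $e^{ic|y|/2}$, and set $w=-4\rho/\gamma$ and $v=-cw\,\mathrm{sgn}\,y$. By (3) the binding is unchanged. For $s=1$ and $c^2=1/3$, the right side of (14) is below $0.53<c$, so the separation is ballistic.

Ballistic separation can also start from rest. To show this, we relate the speed to the limiting momentum $P_\infty=\lim_{\tau\to\infty}P$. We take $c=0$.

**Theorem 3.** *Let an odd state have $\eta<1/16$ and $\int y\rho\,dy<\infty$. Put $\mathcal M=\int_{\rm core}(1/2+4s\rho_*)\,d\mu\le1/4+s/6$. Then*

$$\limsup_{\tau\to\infty}\big|\mathcal MX(\tau)/\tau-P_\infty\big|\le6(1+s)\eta. \tag{15}$$

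*In particular, for every $s$ and all sufficiently large $L$, the state $\Phi\propto Q(y-L)-Q(y+L)$, $w=-4\rho$, $v=0$ has $\liminf X/\tau>0$.*

*Proof.* The displacement $u=\int_0^yw$ satisfies $u_\tau=v$ and $|u|\le\sqrt y\,\|w\|$. Since $\int y\rho=O(\tau)$, we have $\int\rho u=O(\sqrt\tau)$. Also $\frac d{d\tau}\int\rho u=\int(\rho v+jw)$. Eliminating $\int\rho v$ from $P$ gives

$$P=\int a(M)j+s\frac d{d\tau}\int\rho u+s\int\big(4\delta j-qj-\tfrac14qv\big),\qquad a=\tfrac12+4s\rho_*.$$

From (8), (9), $A\le1/2$ and $\int\rho_*d\mu=1/24$,

$$\Big|\int\delta j\Big|\le\frac\eta{\sqrt6},\qquad\Big|\int qj\Big|\le\sqrt2\,\eta,\qquad\frac s4\Big|\int qv\Big|\le\frac{\sqrt s\,\eta}2.$$

Averaging over time and using (6), we obtain

$$\Big|P_\infty-\int_0^{1/2}aU\,d\mu\Big|\le(3.05\,s+\sqrt s/2)\eta+o(1).$$

By (7) and (9), $\int_0^{1/2}U^2d\mu\le2\eta$. Since $U-X/\tau\to0$ on compact parts of the core, the core contributes $\mathcal MX/\tau+o(1)$. Its complement has measure at most $8\eta$, and $a\le(1+s)/2$ there. The complement thus contributes at most $2(1+s)\eta$. Adding the errors gives (15).

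For the two half solitons, $M$ differs from $\int_{-\infty}^{y-L}Q^2$ by $O(Le^{-L})$. Since $Q_y=(1/2-2\int_{-\infty}^yQ^2)Q$, Eq. (8) gives $\eta=O(e^{-L})$. The bound on $U$ then yields $X\le L+C$ for $0\le\tau\le e^{L/2}$, while (9) yields $\rho(X)\ge1/10$.

As $L\to\infty$ we have $4A\to\sqrt2$, so we may take $\lambda=1.45$. By (10), $I$ and $P$ have the same limit, and $I(0)=0$. Integrating (12) up to time $e^{L/2}$ and using (13) at $y=X$, we get

$$P_\infty\ge e^{-0.95L}/(CL).$$

For large $L$ this exceeds $6(1+s)\eta$. ∎

These fragments stay within distance $L+C$ for a time $e^{L/2}$. The exponential dependence on $R$ in Theorem 2(b) therefore cannot be removed.

We now drop the symmetry and return to integrals over the whole line. Probability can cross the origin, and one fragment might absorb the other. For fast separation this cannot happen if the total binding exceeds what the heavier side could supply alone.

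**Theorem 4.** *For every $\beta>0$ there is a $c_0$ with the following property. Let $c\ge c_0$ and $sc^2\le1/2$. Suppose that initially*

$$B>\tfrac13\max(m_0,1-m_0)^3+\beta,\qquad\int e^{-|y|/c}\big(\rho+|\Phi_y|^2+w^2+sv^2\big)dy<c^{-3}. \tag{16}$$

*Then at every $\tau\ge0$ there are two distinct fragments of level $\beta/4$, each of weight at least $\sqrt\beta$. One meets the region $y\ge c\tau/2$ and the other meets $y\le-c\tau/2$.*

The two sides may have unequal weights, and neither need be close to a soliton.

*Proof.* Below, $C$ denotes absolute constants and $c$ is large. Since $F(0)<0$ initially and $\gamma\ge1/2$, the bound $\int\rho^2\le\|\,|\Phi|_y\|$ shows that each term of (3) initially integrates to at most $C$ in magnitude. Hence $E\le Cc^2$, and $\rho\le Cc$ at all times.

We replace the node by a cut that keeps away from the electron. Cuts moving at prescribed speeds were used in Ref. [12]. Ours is random, and its drift responds to the probability that has crossed it.

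Let a bar denote convolution with $(c/2)e^{-c|y|}$, so that $|\bar\rho_y|\le c\bar\rho$. Fix $D=1/10$ and $\kappa=1/200$. For each sign, put

$$h(M)=\pm\frac{cM}4+\frac{M^2}{2\kappa},\qquad b=h'(\bar M).$$

Let the probability density $\nu$ solve

$$\nu_\tau+(b\nu)_y=D\nu_{yy},\qquad\nu(y,0)=\frac1{2c}\,\mathrm{sech}^2\frac yc.$$

Since $b_y=\bar\rho/\kappa$, both functions $\psi=c\nu\pm\nu_y$ satisfy

$$\psi_\tau+(b\psi)_y+b_y\psi-D\psi_{yy}=(c\bar\rho\mp\bar\rho_y)\nu/\kappa\ge0.$$

By the maximum principle, $z=\nu_y/\nu$ obeys $|z|\le c$.

With $\Pi(y)=2\int_y^\infty p$, we claim that

$$\mathcal L=\int\nu\big[\bar\Pi+h(\bar M)-D\bar\rho-\tfrac12\kappa z^2\big]dy$$

never decreases. Write

$$J=\bar j-b\bar\rho,\qquad K=4\overline{|\Phi_y|^2}-2b\bar j+b^2\bar\rho,$$

$$S=2\overline{w\rho}+\tfrac14\overline{(w^2+sv^2)}+\tfrac s2(b-Dz)\overline{wv}.$$

Equation (2) and integration by parts give

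$$\frac d{d\tau}\int\nu[\bar\Pi+h(\bar M)]=\int\nu\,[K+S+z\bar\rho_y+DzJ],$$

$$\frac d{d\tau}\int\nu\bar\rho=\int\nu\,[zJ-Dz\bar\rho_y-\bar\rho^2/\kappa],$$

$$\frac d{d\tau}\int\tfrac12\kappa\nu z^2=-\int\nu\,[\kappa Dz_y^2+\bar\rho z^2+z\bar\rho_y].$$

The last line is the usual evolution formula for Fisher information. Combining the three,

$$\dot{\mathcal L}=\int\nu\Big[K+S+2.01\,z\bar\rho_y+\bar\rho z^2+\frac{z_y^2}{2000}+20\bar\rho^2\Big]dy. \tag{17}$$

Put $K_0=4\overline{|\Phi|_y^2}$. Then $K\ge K_0$, and $K_0\ge\bar\rho_y^2/\bar\rho$ by the Schwarz inequality. Since $|b-Dz|\le c$, completing squares as in (3) gives $S\ge-8\overline{\rho^2}$. The Poincaré inequality for the exponential distribution [14] states that $\overline{\rho^2}-\bar\rho^2\le4c^{-2}\overline{\rho_y^2}$. As $\overline{\rho_y^2}\le CcK_0$, we obtain

$$S\ge-8\bar\rho^2-K_0/100.$$

Finally, $\int\nu z^4=-3\int\nu z^2z_y$ implies $\int\nu z^4\le9\int\nu z_y^2$. Inserting these bounds in (17) and minimizing over $\bar\rho_y$ gives

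$$\dot{\mathcal L}\ge\int\nu\Big[\frac{z^4}{18000}-\frac{\bar\rho z^2}{30}+12\bar\rho^2\Big]dy\ge0,$$

which proves the claim.

Let $\langle\cdot\rangle_\pm$ denote the average over a cut $x$ with density $\bar\nu$, for the two signs in $h$. The second condition in (16) gives $\mathcal L(0)\ge\Pi(0,0)-C/c^2$. Also, $F(x)+c\Pi(x)$ is independent of $x$ and $\tau$. With $F_0=-B/\gamma^2$ the initial value of $F(0)$, the monotonicity of $\mathcal L$ becomes

$$\langle F+cD\rho\rangle_\pm\le F_0+\frac Cc\pm\frac{c^2}4\langle M\rangle_\pm+Cc\langle|M|\rangle_\pm. \tag{18}$$

Let $\langle\cdot\rangle$ be the mean of the two averages. Put $\alpha=\langle M\rangle$ and $\Delta=\langle|M(x)-M(x')|\rangle$, with $x$ and $x'$ drawn independently from this mixture. Then

$$|\langle M\rangle_\pm-\alpha|\le\Delta,\qquad\langle|M|\rangle_\pm\le|\alpha|+2\Delta.$$

The variance of $\mathrm{sgn}(y-x)$, integrated against $\rho\,dy$, equals $2\Delta$. Hence (4) gives $\langle F\rangle\ge W+c^2\Delta/2$. The mean of the two inequalities (18) now yields

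$$W+\tfrac14c^2\Delta+cD\langle\rho\rangle\le F_0+C/c+Cc(\Delta+|\alpha|). \tag{19}$$

The inequality (18) whose sign is opposite to that of $\alpha$ yields

$$W+\tfrac14c^2|\alpha|\le F_0+C/c+\tfrac14c^2\Delta+Cc(\Delta+|\alpha|). \tag{20}$$

Add twice (19) to (20), and use $W\ge-4/3$ and $F_0<0$. This gives $\Delta+|\alpha|\le C/c^2$. Returning to (18) and (19), we have at all times

$$W\le F_0+C/c,\qquad\langle c\rho+c^2|M|\rangle\le C,\qquad\langle F\rangle\le C. \tag{21}$$

There is thus a point $x_*$ with $\rho(x_*)\le C/c$ and $|M(x_*)|\le C/c^2$. No fragment of level $\beta/4$ contains it. By (5), (16) and (21),

$$\sum m_k^3\ge\max(m_0,1-m_0)^3+\tfrac32\beta-C/c.$$

One side of $x_*$ contributes at most $[\max(m_0,1-m_0)+C/c^2]^3$. Each side therefore contributes at least $\beta$, and so holds a fragment of weight at least $\sqrt\beta$.

To locate these fragments, note that (4) and (21) give

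$$\int\rho(V-c\,\mathrm{sgn}\,M)^2dy\le8(\langle F\rangle-W)+8c^2\langle|M|\rangle\le C.$$

By (7), $|U-c\,\mathrm{sgn}\,\mu|\le c/2$ outside a set of $\mu$ of measure $C/c^2$. The right fragment therefore contains a point $Y(\mu,\tau)$ with $\mu>0$ and $U\ge c/2$. Since $Y(\mu,0)\ge0$, this point lies in $y\ge c\tau/2$. The left fragment is treated in the same way. ∎

In this range of $c$ and $s$, take any odd state with $B>1/24+\beta$, such as the pushed $1p$ state with $\beta=0.01$. By Theorem 1 and the energy bound, it satisfies (16) at some later time. By continuity, so do all nearby states. Permanent fission thus occurs on a full neighborhood of such a state, including its asymmetric perturbations.

A node alone does not guarantee a sizable second fragment. A node placed far out in the tail of the Davydov soliton leaves $E$ close to $-1/3$. By (5), almost all the probability then stays in one fragment at every time.

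The weights in our theorems are probabilities of finding the whole electron, as emphasized in Refs. [3,4], and the medium is classical throughout. We have not shown that the fragments converge to exact solitons. Theorem 4 requires very weak coupling, so the asymmetric run of Ref. [4] at $s=1$ is not covered. Nor are the breakups into three or four pieces seen there.

In two dimensions the normal stress on a nodal line is $|\partial_n\Phi|^2+(w^2-sv_\parallel^2)/8$, where $v_\parallel$ is the velocity of the medium along the line. Sound running along the node pulls the halves together, and the proof of Theorem 1 fails. This is consistent with the absence of fission in the two-dimensional simulations of Ref. [4].

---

[1] H. J. Maris, J. Low Temp. Phys. **120**, 173 (2000).

[2] V. Elser, J. Low Temp. Phys. **123**, 7 (2001).

[3] R. Jackiw, C. Rebbi and J. R. Schrieffer, J. Low Temp. Phys. **122**, 587 (2001).

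[4] E. B. Kolomeisky, T. J. Newman and J. P. Straley, *How to split the electron in one dimension*, arXiv:cond-mat/0103174.

[5] A. S. Davydov, *Solitons in Molecular Systems* (Reidel, Dordrecht, 1985); V. E. Zakharov, Sov. Phys. JETP **35**, 908 (1972).

[6] J. Satsuma and N. Yajima, Prog. Theor. Phys. Suppl. **55**, 284 (1974). For the repulsion of solitons of opposite phase, see J. P. Gordon, Opt. Lett. **8**, 596 (1983).

[7] Y. Wu, J. Math. Phys. **35**, 2413 (1994); M. Ohta, RIMS Kokyuroku **908**, 148 (1995).

[8] G. Rialland, *Multi-solitary waves for the one-dimensional Zakharov system*, arXiv:2412.14772.

[9] M. E. Martínez, *On the decay problem for the Zakharov and Klein-Gordon Zakharov systems in one dimension*, arXiv:2004.01070.

[10] M. Kowalczyk, Y. Martel and C. Muñoz, Lett. Math. Phys. **107**, 921 (2017).

[11] J. Bourgain and J. Colliander, Int. Math. Res. Not. **1996**, 515; J. Ginibre, Y. Tsutsumi and G. Velo, J. Funct. Anal. **151**, 384 (1997).

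[12] Y. Martel, F. Merle and T.-P. Tsai, Duke Math. J. **133**, 405 (2006).

[13] B. Sz.-Nagy, Acta Sci. Math. (Szeged) **10**, 64 (1941); E. B. Bogomolny, Sov. J. Nucl. Phys. **24**, 449 (1976).

[14] S. Bobkov and M. Ledoux, Probab. Theory Relat. Fields **107**, 383 (1997).
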